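\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{{\rm GL}}
\begin{document}
\title{Limits of an Isomonodromy Class of Fuchsian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We consider Arnold's problem on the limits of isomonodromic Fuchsian systems with merging
poles. We describe all limits of sequences with fixed monodromy and a bounded number of
poles, apparent poles being allowed. The only restriction on the limit concerns its ordinary
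monodromy: there is none on its formal type or Stokes data. In particular, every rational
$n\times n$ system is a limit of Fuchsian systems with exactly the same monodromy. A pole of
Poincar\'e rank $r$ requires at most $2r+2$ apparent poles, and at most $2r+1$ if its
monodromy is diagonalizable. For every $r$ we give an example which requires at least $2r$.
\vspace{12pt}\\
{\bf Short title}: Limits of an Isomonodromy Class
\end{abstract}

\section{Prelude}
In 1984 Arnold asked whether regular singularities are isomonodromic limits of merging
Fuchsian points, and how the Stokes matrices of an irregular limit are related to the
monodromy of the approximating systems. In 1987 he proposed to study the partition of linear
systems into isomonodromy classes, and especially the limits of these classes as singular
points merge \cite[Problems 1984-7 and 1987-12]{A}.

This paper determines those limits. The problem is worded broadly, so we say at once how we
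read it. A class consists of all Fuchsian systems with given monodromy, and its members may
have poles with trivial monodromy. A limit is a limit of a sequence in which the number of
poles stays bounded. Without such a bound the question would be one of Runge approximation
rather than of confluence. Versal deformations and bifurcation diagrams, which Arnold also
mentions, are not treated here.

\section{Introduction}
By a \emph{system} we mean an equation
\begin{equation}\label{eq:system}
\frac{d\Psi}{dz}=A(z)\Psi,
\end{equation}
where $A$ is a rational $n\times n$ matrix. Its poles are those of the form $A\,dz$ on the
Riemann sphere, and a pole of order $r+1$ has \emph{Poincar\'e rank} $r$. The system is
\emph{Fuchsian} if all its poles are simple. A simple pole is \emph{apparent} if the monodromy
around it is trivial. Let $S$ be a finite set containing the poles of $A$. We say that
$A_\nu\to A$ \emph{outside} $S$ if, on each compact set disjoint from $S$, the forms
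$A_\nu dz$ are eventually holomorphic and converge uniformly to $A\,dz$.

Splitting the roots of the denominator presents any system as a limit of Fuchsian ones. In
general the monodromy matrices around the separate roots then vary and have no limit. The
difficulty is to keep them fixed.

Bolibrukh studied this question for continuous normalized isomonodromy deformations. He showed
that in his setting a confluence of Fuchsian points is a regular singularity \cite{B1}, and
that every regular singularity arises in this way \cite{B2}. Bibilo \cite{Bi} presented any
system as an isomonodromic confluence of points whose Poincar\'e ranks are minimal. There the
irregular singularities are already present before the confluence.

Sequences can do more, because monodromy determines the local exponents only modulo integers.
Passing to the limit along a discrete sequence of growing exponents is an idea which goes back
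to Garnier \cite{Ga} and Ramis \cite{R}. Kitaev \cite{K} showed that, under iterated
Schlesinger transformations, two Fuchsian points of a $2\times2$ system with fixed monodromy
merge into an irregular point of Poincar\'e rank one; see also Klime\v s \cite{Kl}. For generic
poles of higher rank, Glutsyuk \cite{Gl} and Hurtubise, Lambert and Rousseau \cite{HLR} relate
the Stokes matrices to the varying monodromy of an unfolding. Finally, Nevanlinna \cite{N}
obtained functions with polynomial Schwarzian derivative as limits of rational functions with
boundedly many critical points. This is a result of the desired kind for second order scalar
equations with trivial monodromy. To our knowledge the general question has remained open:
{\it which singularities, and which Stokes data, occur in the limits of a given isomonodromy
class?}

The answer is that all of them do. Take any pole of Poincar\'e rank $r\ge1$ and any
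factorization $M=M_1\cdots M_s$ of its monodromy in which one factor is diagonalizable. The
last condition can always be met by appending the factor $I$. Theorem~\ref{th:main} presents
the pole as a limit of $s$ simple poles with the fixed monodromies $M_1,\ldots,M_s$, surrounded
by $2r+1$ apparent poles at the vertices of a regular polygon. The pole may be regular,
resonant or ramified, and the number $2r+1$ does not depend on $n$. From this we obtain in
Theorem~\ref{th:closure} a necessary and sufficient condition for a system to be a limit of a
given class. Theorem~\ref{th:lower} shows that apparent poles are indispensable, and that
$2r+1$ cannot be replaced by any number smaller than $2r$. We do not know whether $2r$ always
suffices.

The construction is as follows. The exponential factor $e^{Q(z)}$ of the formal solution is
replaced by a diagonal rational matrix, in the manner of Miwa's change of variables \cite{M}.
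Its zeros and poles lie on a small circle. Their orders are obtained by sampling the
trigonometric polynomial $\re zQ'(z)$, of degree $r$, at $2r+1$ points. The modulus of this
matrix is nearly symmetric under reflection in the circle. Consequently a mirror image of the
irregular point appears near the centre. We place there an auxiliary system which has the same
Stokes matrices and carries the prescribed poles, and we glue the pieces together.

Section~\ref{sec:data} fixes notation and proves a gluing estimate.
Section~\ref{sec:formal} constructs the rational substitute for $e^Q$.
Section~\ref{sec:generic} treats a pole whose leading coefficient has distinct eigenvalues.
The general results are in Section~\ref{sec:general}, and the lower bound is in
Section~\ref{sec:lower}. The Appendix shows that the eigenvalues of the leading coefficient can
always be separated without changing the monodromy or raising the order of the pole.

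\section{Monodromy Data and Gluing}\label{sec:data}
The material of this section is classical. Given marked points in a disc and a base point on
its boundary, a \emph{distinguished system of loops} is obtained by joining the base point to
the marked points by disjoint simple arcs and going once around each point in the positive
direction. We number the loops so that the monodromy along the boundary is the product
$M_1\cdots M_s$ of the monodromies along the loops. On the sphere the definition is the same,
and the product equals $I$. Up to simultaneous conjugation, changes of the distinguished system
correspond exactly to sequences of \emph{Hurwitz moves}
$$
(M_j,M_{j+1})\mapsto(M_jM_{j+1}M_j^{-1},M_j)
$$
and their inverses.

Let $A$ be holomorphic for $0<|z|<\rho$, with a pole of order at most $r+1$ at $0$, where
$r\ge1$. A fundamental matrix $\Psi$ is a function of $\log z$, and
$\Psi(ze^{2\pi\ii})=\Psi(z)M$. Call $A$ \emph{generic} if the coefficient of $z^{-r-1}$ has
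distinct eigenvalues. In that case we make this coefficient diagonal by a constant gauge
transformation. There is then a formal solution $(I+O(z))z^\Lambda e^{Q(z)}$, where $\Lambda$
and
$$
Q(z)=\sum_{l=1}^rQ_lz^{-l},\qquad Q_r={\rm diag}(u_1,\ldots,u_n),
$$
are diagonal and the $u_i$ are distinct. Put
$$
m=2r+1,\qquad\varphi_k=\frac{2\pi k}m,\qquad
\Sigma_k=\{\varphi_k-\tau<\arg z<\varphi_{k+1}+\tau\},\qquad k\in\mathbb Z,
$$
with a small $\tau>0$, which may be decreased later. In any sector of opening less than $\pi/r$
the formal solution is the asymptotic expansion of an actual one \cite[\S12]{W}. Since
$2\pi/m<\pi/r$, there are constant invertible matrices $C_k$ such that
\begin{equation}\label{eq:sectorial}
\Psi(z)C_k=G_k(z)z^\Lambda e^{Q(z)},\qquad G_k(z)=I+O(z)\quad\text{as $z\to0$ in }\Sigma_k.
\end{equation}
We choose them for $0\le k<m$ and define the others by
\begin{equation}\label{eq:period}
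MC_{k+m}=C_ke^{2\pi\ii\Lambda}.
\end{equation}
The Stokes matrices of this covering are $S_k=C_{k-1}^{-1}C_k$. The matrix
$z^\Lambda e^QS_ke^{-Q}z^{-\Lambda}=G_{k-1}^{-1}G_k$ tends to $I$ along all rays close to
$\arg z=\varphi_k$. Hence $S_k$ has unit diagonal, and for $i\ne j$ the entry $(S_k)_{ij}$
vanishes unless
\begin{equation}\label{eq:decay}
\re\big((u_i-u_j)e^{-\ii r\varphi_k}\big)<0.
\end{equation}

We shall use the following quantitative form of Cartan's lemma on holomorphic matrices. Norms
are operator norms and $d^2z$ is the area element.

\begin{proposition}\label{prop:glue}
Let $\{U_\alpha\}$ be a finite open covering of an open set $\Omega\subset\C$, let
$\{\chi_\alpha\}$ be a smooth partition of unity subordinate to it, and let
$g_{\alpha\beta}:U_\alpha\cap U_\beta\to\GL_n(\C)$ be a holomorphic cocycle. Denote by
$\delta(z)$ the largest of the numbers $\|g_{\alpha\beta}(z)-I\|$ defined at $z$, and put
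$$
\mathcal E(\zeta)=\delta(\zeta)+
\int_\Omega\frac{\delta(z)\sum_\alpha|\bar\partial\chi_\alpha(z)|}{|z-\zeta|}\,d^2z .
$$
If $\mathcal E\le1/4$ on $\Omega$, then there are holomorphic maps
$R_\alpha:U_\alpha\to\GL_n(\C)$ with $R_\alpha g_{\alpha\beta}=R_\beta$ and
$\|R_\alpha(\zeta)-I\|\le2\mathcal E(\zeta)$.
\end{proposition}
\begin{proof}
On $U_\beta$ put $h_\beta=\sum_\alpha\chi_\alpha g_{\alpha\beta}$. Then
$h_\alpha g_{\alpha\beta}=h_\beta$ and $\|h_\beta-I\|\le\delta\le1/4$. Therefore
$\omega=(\bar\partial h_\beta)h_\beta^{-1}$ does not depend on $\beta$. As
$\sum\bar\partial\chi_\alpha=0$, we have
$\|\omega\|\le\frac43\delta\sum|\bar\partial\chi_\alpha|$. The integral operator in
$$
X(\zeta)=I+\frac1\pi\int_\Omega\frac{X(z)\omega(z)}{z-\zeta}\,d^2z
$$
has norm at most $1/(3\pi)$ on bounded measurable functions. So there is a solution with
$\|X\|\le2$, and it satisfies $\|X-I\|\le\mathcal E-\delta$. In the sense of distributions
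$\bar\partial X=-X\omega$. Thus $R_\beta=Xh_\beta$ is holomorphic, and
$\|R_\beta-I\|\le\mathcal E+\delta\le2\mathcal E\le1/2$.
\end{proof}

We apply this to cocycles $g_{\alpha\beta}=Y_\alpha Y_\beta^{-1}$, where the $Y_\alpha$ are
multivalued and their ratios are single-valued. The products $R_\alpha Y_\alpha$ then define
one multivalued function, which we say is obtained by \emph{gluing} the $Y_\alpha$. The factors
$R_\alpha$ do not change monodromy matrices. They also preserve the positions and the orders of
the poles of $Y_\alpha'Y_\alpha^{-1}$.

\section{The Formal Limit Transition}\label{sec:formal}
Here we approximate the factor $e^Q$. For small $\eps>0$ put
$$
c_k=\eps e^{\ii\varphi_k},\qquad\eta=\eps^{1/(r+2)},\qquad a=\eps^2/\eta,\qquad w=z/\eps^2 .
$$
Thus $\eps^2\ll a\ll\eps\ll\eta$. The circles $|z|=a$ and $|z|=\eta$ are symmetric with respect
to $|z|=\eps$. Implied constants may depend on $A$, but not on $\eps$.

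Let $K$ be the integer diagonal matrix for which the diagonal entries of $2\re\Lambda+K$ lie in
$[0,1)$. The real diagonal matrices
$$
\Theta_k^0=\frac2m\re\big(c_kQ'(c_k)\big),\qquad 0\le k<m,
$$
have sum zero. Choose integer diagonal matrices $\Theta_k=\Theta_k^0+O(1)$ with
$\sum_k\Theta_k=-K$, and define
$$
E(z)=\prod_{k=0}^{m-1}\Big(1-\frac{c_k}z\Big)^{\Theta_k},\qquad
E^*(z)=\prod_{k=0}^{m-1}\Big(1-\frac z{c_k}\Big)^{\Theta_k},\qquad
Q^*(w)=\sum_{l=1}^r\overline{Q_l}\,w^l .
$$
The diagonal entries of $E$ are denoted by $E_i$. We have
\begin{equation}\label{eq:D}
z^\Lambda E(z)=D\,w^{\Lambda+K}E^*(z),\qquad D=\eps^{2(\Lambda+K)}\prod_k(-c_k)^{\Theta_k}.
\end{equation}
The entries of the diagonal matrix $D$ have the same moduli as those of $\eps^{2\re\Lambda+K}$.
By the choice of $K$,
\begin{equation}\label{eq:Dnorm}
\|D\|\,\|D^{-1}\|\le1/\eps .
\end{equation}

\begin{proposition}\label{prop:E}
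For sufficiently small $\tau$ there is $c>0$ such that the following holds as $\eps\to0$.
\begin{enumerate}
\item $E(z)e^{-Q(z)}=I+O(\eta)$ for $|z|\ge\eta$.
\item $E^*(z)e^{-Q^*(w)}=I+O(\eta)$ for $|z|\le2a$.
\item If $i,j,k$ satisfy \eqref{eq:decay}, then $|E_i(z)/E_j(z)|\le e^{-c/\eta}$ for
$a\le|z|\le2\eta$ and $|\arg z-\varphi_k|\le\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $1\le l\le r$ and $|x|<1$ put
$$
f_l(x)=-\frac{2l}m\sum_{k=0}^{m-1}\re\big(Q_le^{-\ii l\varphi_k}\big)
\log(1-e^{\ii\varphi_k}x).
$$
Expanding the logarithms and summing over $k$ gives
\begin{equation}\label{eq:fl}
f_l(x)=Q_l\sum_{d\ge1,\ d\equiv l}\frac ld\,x^d+
\overline{Q_l}\sum_{d\ge1,\ d\equiv-l}\frac ld\,x^d=Q_lx^l+O(x^{r+1}).
\end{equation}
The congruences are modulo $m$, and we have used $m-l\ge r+1$. For $|z|>\eps$ and $|z|<\eps$,
respectively,
\begin{align*}
\sum_k\Theta_k^0\log\Big(1-\frac{c_k}z\Big)&=\sum_l\eps^{-l}f_l(\eps/z),\\
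\sum_k\Theta_k^0\log\Big(1-\frac z{c_k}\Big)&=\sum_l\eps^{-l}\,\overline{f_l(\bar z/\eps)} .
\end{align*}
In the domains of assertions 1 and 2 the argument of $f_l$ is $O(\eps/\eta)$. The right-hand
sides are therefore $Q(z)$ and $Q^*(w)$, up to an error
$O(\eps^{-r}(\eps/\eta)^{r+1})=O(\eta)$. Replacing $\Theta_k^0$ by $\Theta_k$ adds
$O(\eps/\eta)=O(\eta)$. This proves assertions 1 and 2.

For assertion 3 put $x=\eps/z$ if $|z|\ge\eps$, and $x=\bar z/\eps$ otherwise. In both cases
$x=te^{-\ii\varphi}$ with $\varphi=\arg z$ and $\eps/(2\eta)\le t\le1$. Let
$$
h_l=\re\big((f_l)_{ii}-(f_l)_{jj}\big),\qquad L=\log\frac4{|1-e^{\ii\varphi_k}x|}\ge\log2 .
$$
For $|\varphi-\varphi_k|\le\pi/m$ and $z\ne c_k$, the preceding formulae and
$\sum\Theta_k=-K$ give
\begin{equation}\label{eq:logE}
\log|E_i/E_j|=\sum_{l=1}^r\eps^{-l}h_l(x)+O\big(L+\log(1/\eps)\big).
\end{equation}
Each ratio $h_l/(t^lL)$ is independent of $\eps$ and extends continuously to the closed
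rectangle $0\le t\le1$, $|\varphi-\varphi_k|\le\pi/m$. At $t=0$ this follows from
\eqref{eq:fl}, and at $(t,\varphi)=(1,\varphi_k)$ from the definition of $f_l$.

Denote the negative number in \eqref{eq:decay} by $\kappa$. On the segment
$\varphi=\varphi_k$, Equation~\eqref{eq:fl} yields
$$
h_r=\kappa\sum_{d\ge1,\ d\equiv\pm r}\frac rd\,t^d .
$$
So $h_r/(t^rL)$ is negative on the whole closed segment, its end values being $\kappa/\log4$
and $2r\kappa/m$. By compactness, $h_r\le-c't^rL$ for $|\varphi-\varphi_k|\le\tau$, with some
$c',\tau>0$. Put $y=t/\eps\ge1/(2\eta)$. Then \eqref{eq:logE} gives
$$
\log|E_i/E_j|\le\big(-c'y^r+O(y^{r-1})+O(\log(1/\eps))\big)L\le-c/\eta
$$
for small $\eps$. The function $E_i/E_j$ is rational, so the bound extends to $z=c_k$.
\end{proof}

\section{The Generic Limit}\label{sec:generic}
Let $A$, $\Psi$, $M$ be as in Section~\ref{sec:data}. Fix distinct points $b_1,\ldots,b_s$ in
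the disc $|w|<1$, a distinguished system of loops for them based at $w=1$, and a factorization
\begin{equation}\label{eq:factor}
M=M_1\cdots M_s,\qquad\text{at least one $M_j$ being diagonalizable.}
\end{equation}
By an \emph{$\eps$-cluster} we mean a fundamental matrix of a meromorphic linear system in
$|z|<\rho$ with the following properties. The poles of the system are simple and lie among the
points $c_0,\ldots,c_{2r}$ and $\eps^2b_1,\ldots,\eps^2b_s$. The monodromy around each $c_k$ is
trivial. The monodromy along the $j$th loop, transported by $z=\eps^2w$, is $M_j$. In
particular, for $|z|\ge\eps^2$ an $\eps$-cluster is a meromorphic function of $\log z$ with
monodromy $M$.

\begin{theorem}\label{th:generic}
Let $A$ be generic. For every sufficiently small $\eps>0$ there is an $\eps$-cluster
$\Psi_\eps$ such that
$$
\Psi_\eps(z)\Psi(z)^{-1}=I+O(\eta)\qquad\text{uniformly for }\eta<|z|<\rho .
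$$
\end{theorem}
\begin{remark}
The proof shows that the residue at $c_k$ is conjugate to $\Theta_k$. The exponents at the
apparent poles are thus explicit integers of size $O(\eps^{-r})$.
\end{remark}
\begin{proof}
{\bf 1.} {\it The mirror system.} We first construct a fundamental matrix $\Phi(w)$ of a system
in $\C$ which has at most simple poles at the $b_j$ and no other poles. It will have the
monodromies $M_j$ and satisfy
\begin{equation}\label{eq:mirror}
\Phi(w)C_k=H_k(w)w^{\Lambda+K}e^{Q^*(w)},\qquad H_k(w)=I+O(1/w)
\quad\text{as $w\to\infty$ in }\Sigma_k .
\end{equation}

Consider the functions $w^{\Lambda+K}e^{Q^*(w)}C_k^{-1}$ on the sectors
$\Sigma_k\cap\{|w|>w_0\}$. By \eqref{eq:period}, the substitution
$(k,w)\mapsto(k+m,we^{2\pi\ii})$ multiplies them on the right by $M$. Their ratios
$$
w^{\Lambda+K}e^{Q^*}S_ke^{-Q^*}w^{-\Lambda-K}
$$
therefore form a cocycle on $|w|>w_0$. We have
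$\re(\bar u\,w^r)=|w|^r\re(ue^{-\ii r\arg w})$. So, by \eqref{eq:decay} and for small $\tau$,
this cocycle tends to $I$ exponentially fast. Take a partition of unity depending only on
$\arg w$, and take $w_0>1$ large. Proposition~\ref{prop:glue} applies with
$\mathcal E(w)=O(1/|w|)$. It gives a holomorphic invertible function $\Phi_0$ of $\log w$ for
$|w|>w_0$, which has monodromy $M$ and the asymptotics \eqref{eq:mirror}.

By Plemelj's theorem \cite{AB}, any monodromy is realized by a system which is Fuchsian except
possibly at one chosen singular point. Choosing this point to be $\infty$, we get a fundamental
matrix $\Phi_1$ in $\C$ with the required poles and monodromies. The ratio $\Phi_1\Phi_0^{-1}$
is single-valued, holomorphic and invertible for $w_0<|w|<\infty$. It defines a vector bundle
on the sphere, which is a sum of line bundles by the Birkhoff--Grothendieck theorem. Let $b$ be
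one of the points $b_j$ whose monodromy is diagonalizable. The bundle has a meromorphic frame
which is holomorphic and nondegenerate outside $b$. In other words,
$$
\Phi_2:=B_0\Phi_0=B_1\Phi_1,
$$
where $B_0$ is holomorphic and invertible for $w_0<|w|\le\infty$, while $B_1$ is holomorphic
and invertible in $\C\setminus\{b\}$ and meromorphic at $b$.

Put $\xi=1/(w-b)$. Near $b$ we can write $\Phi_2=F(\xi)\xi^{\Lambda'}C$, with $C$ constant,
$\Lambda'$ diagonal, and $F$ meromorphic at $\xi=\infty$. Proposition~\ref{prop:row} gives
$P\in\GL_n(\C[\xi])$ with $PF=(I+O(1/\xi))\xi^{K'}$, where $K'$ is an integer diagonal matrix.
Set
$$
\Phi=\big(P(0)B_0(\infty)\big)^{-1}P(\xi)\Phi_2 .
$$
The system of $\Phi$ has at most a simple pole at $b$. Since $P(\xi)$ is holomorphic and
invertible on the rest of the sphere, $\Phi$ has all the required properties. It does not
depend on $\eps$.

\medskip
{\bf 2.} {\it The inner gluing.} Cover the disc $|z|<2\eta$ by
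$$
U_*=\{|z|<2a\},\qquad U_k=\Sigma_k\cap\{a<|z|<2\eta\},\quad k\bmod m,
$$
and put
$$
Y_*=\Phi(z/\eps^2),\qquad Y_k=D^{-1}z^\Lambda E(z)C_k^{-1}.
$$
By \eqref{eq:period}, $Y_{k+m}(ze^{2\pi\ii})=Y_k(z)M$. The function $Y_*$ also has monodromy
$M$ in $a<|z|<2a$, so all the ratios are single-valued. Equations \eqref{eq:D} and
\eqref{eq:mirror} and Proposition~\ref{prop:E}(2) give
$$
Y_*Y_k^{-1}=H_k(w)\,e^{Q^*(w)}E^*(z)^{-1}=I+O(\eta)\qquad\text{on }U_*\cap U_k .
$$
On $U_{k-1}\cap U_k$ we have
$$
Y_{k-1}Y_k^{-1}=D^{-1}z^\Lambda E\,S_k\,E^{-1}z^{-\Lambda}D .
$$
This matrix has unit diagonal. Each nonzero off-diagonal entry is the product of $E_i/E_j$,
with $i,j,k$ satisfying \eqref{eq:decay}, and a factor bounded by a fixed power of $1/\eps$. By
Proposition~\ref{prop:E}(3) the matrix is holomorphic, also at $c_k$, and equals $I+O(\eps^N)$
for every $N$.

Build a partition of unity from a cut-off function of $|z|/a$ and functions of $\arg z$. Then
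$\bar\partial\chi_\alpha$ is $O(1/a)$, and $\delta=O(\eps^N)$ outside the annulus $a<|z|<2a$.
Hence
$$
\mathcal E(\zeta)\le\delta(\zeta)+
O\Big(\frac\eta a\int_{a<|z|<2a}\frac{d^2z}{|z-\zeta|}\Big)+O(\eps^N).
$$
This is $O(\eta)$ in the whole disc, and $O(a)$ for $|\zeta|>\eta$.
Proposition~\ref{prop:glue} gives a function $\widetilde\Psi=DR_\alpha Y_\alpha$ in
$|z|<2\eta$, with
\begin{equation}\label{eq:Rk}
R_k(z)=I+O(\eps^2/\eta)\qquad\text{for }\eta<|z|<2\eta .
\end{equation}
In $U_*$ it is a holomorphic invertible matrix times $\Phi(z/\eps^2)$. Near $c_k$ it is a
holomorphic invertible matrix times $(z-c_k)^{\Theta_k}C_k^{-1}$. It has no other
singularities. So it has the poles and monodromies of an $\eps$-cluster.

\medskip
{\bf 3.} {\it The outer gluing.} For $\eta<|z|<2\eta$ and $z\in\Sigma_k$,
Equation~\eqref{eq:sectorial} gives
$$
\widetilde\Psi\Psi^{-1}=(DR_kD^{-1})\,(Ee^{-Q})\,G_k^{-1}.
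$$
By \eqref{eq:Dnorm} and \eqref{eq:Rk} the first factor is $I+O(\eps/\eta)$. The other two are
$I+O(\eta)$, by Proposition~\ref{prop:E}(1) and \eqref{eq:sectorial}. Since
$\eps/\eta\le\eta$, the product is $I+O(\eta)$. Now glue $\widetilde\Psi$ on $|z|<2\eta$ to
$\Psi$ on $\eta<|z|<\rho$, using a cut-off function of $|z|/\eta$. Here $\mathcal E=O(\eta)$,
and the result is the required $\Psi_\eps$.
\end{proof}

\section{The General Limit}\label{sec:general}
Let $A$ be an arbitrary system, with poles in $S=\{a_1,\ldots,a_p\}$. Choose the coordinate so
that $\infty\notin S$, and normalize the fundamental matrix by $\Psi(\infty)=I$. Fix a
distinguished system of loops based at $\infty$, and let $\mathbf T=(T_1,\ldots,T_p)$ be the
monodromy matrices of $\Psi$.

Let $J\subset\{1,\ldots,p\}$ contain the indices of all multiple poles. For each $j\in J$
choose $r_j\ge1$ such that the pole at $a_j$ has order at most $r_j+1$. Choose also a
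factorization $T_j=M_{j1}\cdots M_{js_j}$ with at least one diagonalizable factor, together
with points $b_{jl}$ and loops as in Section~\ref{sec:generic}.

\begin{theorem}\label{th:main}
There are numbers $\eps_\nu\to0$ and Fuchsian systems $A_\nu\to A$ outside $S$, whose poles lie
among the following points:
\begin{enumerate}
\item the points $a_j$, $j\notin J$, with the monodromies $T_j$;
\item the points $a_j+\eps_\nu^2b_{jl}$, $j\in J$, $1\le l\le s_j$, with the monodromies
$M_{jl}$;
\item the points $a_j+\eps_\nu e^{2\pi\ii k/(2r_j+1)}$, $j\in J$, $0\le k\le2r_j$, with trivial
monodromy.
\end{enumerate}
The monodromies are those of the fundamental matrix $\Psi_\nu$ with $\Psi_\nu(\infty)=I$.
\end{theorem}
\begin{remark}
Nothing is assumed about the leading coefficients or formal types of $A$, and its monodromy may
be reducible.
\end{remark}
\begin{proof}
Fix $j\in J$ and take $z-a_j$ as the local coordinate. Theorem~\ref{th:A} gives generic local
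systems with poles of order at most $r_j+1$ in a fixed disc $|z-a_j|<\rho$. Their fundamental
matrices have monodromy exactly $T_j$ and converge to $\Psi$. Take a sequence of them, and apply
Theorem~\ref{th:generic} to its $\nu$th member with a sufficiently small $\eps_\nu$, the same
for all $j$. We obtain $\eps_\nu$-clusters $\Psi_{j,\nu}$ such that
$\Psi_{j,\nu}\Psi^{-1}\to I$ locally uniformly in $0<|z-a_j|<\rho$.

We may assume that the discs of radius $\rho$ about the points of $S$ are disjoint. Glue the
functions $\Psi_{j,\nu}$ on $|z-a_j|<\rho/2$, $j\in J$, to $\Psi$ on the complement in $\C$ of
the discs $|z-a_j|\le\rho/4$, $j\in J$. The covering is fixed and the cocycle tends uniformly
to $I$. So Proposition~\ref{prop:glue} applies for large $\nu$, and the factors $R_\alpha$ tend
uniformly to $I$. The outer factor extends to $\infty$ with value $I$, because
$\mathcal E(\zeta)\to0$ as $\zeta\to\infty$. Let $\Psi_\nu$ be the glued function. The form
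$d\Psi_\nu\,\Psi_\nu^{-1}$ is meromorphic on the sphere, with the stated simple poles and
monodromies. Finally, $\Psi_\nu\Psi^{-1}\to I$ locally uniformly outside $S$, which implies
$A_\nu\to A$.
\end{proof}

\begin{corollary}\label{cor:gauge}
Every system is a limit of Fuchsian systems which have the same monodromy and are rationally
gauge equivalent to one another. Each pole of Poincar\'e rank $r\ge1$ requires at most $2r+2$
additional apparent poles, and at most $2r+1$ if its monodromy is diagonalizable.

In particular, a system with polynomial coefficients of degree less than $r$ is a limit of
Fuchsian systems with at most $2r+2$ poles, all of whose solutions are rational.
\end{corollary}
\begin{proof}
Use the factorization with the single factor $T_j$, or else $T_j\cdot I$, and take $b_{j1}=0$.
The branch points of $\Psi_\nu$ then do not move. So $\Psi_\nu\Psi_{\nu'}^{-1}$ is
single-valued and of moderate growth, hence rational. A polynomial system of degree less than
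$r$ has trivial monodromy and at most one pole, of order at most $r+1$.
\end{proof}

We can now describe all limits of a class. Let $\mathbf M=(M_1,\ldots,M_s)$ be a tuple of
invertible matrices different from $I$, with product $I$. The \emph{isomonodromy class}
$\mathcal I(\mathbf M)$ consists of the Fuchsian systems whose monodromy tuple, for some
fundamental matrix and some distinguished system of loops, becomes $\mathbf M$ when the entries
equal to $I$ are deleted.

Define $\mathcal C_p(\mathbf M)\subset\GL_n(\C)^p$ as the set of tuples obtained in the
following way. Apply Hurwitz moves and a simultaneous conjugation to $\mathbf M$, cut the
result into $p$ consecutive blocks, possibly empty, and replace each block by its product.

\begin{theorem}\label{th:closure}
The system $A$ is the limit outside $S$ of a sequence in $\mathcal I(\mathbf M)$ with a bounded
number of poles if and only if $\mathbf T$ belongs to the closure of
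$\mathcal C_p(\mathbf M)$ in the usual topology.
\end{theorem}
\begin{remark}
Thus, if one system with poles in $S$ is a limit of the class, then so is every system with
poles in $S$ and the same monodromy, whatever its Poincar\'e ranks, formal types and Stokes
matrices.
\end{remark}
\begin{proof}
Suppose that $A_\nu\to A$ with $A_\nu\in\mathcal I(\mathbf M)$. For large $\nu$ the poles of
$A_\nu$ lie in small discs about the $a_j$. Distinguished systems of loops in these discs
combine into a distinguished system on the sphere. A Hurwitz move involving an entry $I$ is a
transposition. So, after the entries $I$ are deleted, the resulting tuple differs from
$\mathbf M$ by Hurwitz moves and conjugation. The monodromy tuple of $A_\nu$ along the $p$
fixed loops therefore lies in $\mathcal C_p(\mathbf M)$, and it converges to $\mathbf T$.

Conversely, let $\mathbf T^{(N)}\to\mathbf T$ with $\mathbf T^{(N)}\in\mathcal C_p(\mathbf M)$.
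We claim that, for large $N$, there are systems $A^{(N)}\to A$ with monodromy
$\mathbf T^{(N)}$, whose poles lie in $S$ and have bounded orders. For $p=1$ take $A^{(N)}=A$.
For $p>1$ move $a_p$ temporarily to $\infty$. Represent the first $p-1$ loops by piecewise
smooth Jordan curves $\gamma_j$ which meet only at the base point and bound disjoint discs.
Perturb $A$ by a rational matrix $B$ with poles in $S$. By variation of constants, the
differential of $(T_1,\ldots,T_{p-1})$ is, up to invertible constant factors,
\begin{equation}\label{eq:variation}
B\mapsto\Big(\int_{\gamma_j}\Psi^{-1}B\Psi\,dz\Big)_{1\le j<p}.
\end{equation}
The union of the $\gamma_j$ has area zero, and every component of its complement contains a
point of $S$. By the Hartogs--Rosenthal and Runge theorems \cite{Gam}, rational matrices with
poles in $S$ are uniformly dense among continuous matrices on this union. The map
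\eqref{eq:variation} is onto on continuous matrices, as one sees by taking $B$ supported on a
short arc. So on rational matrices it has dense image, and hence is onto. The inverse function
theorem, applied on a finite-dimensional space of matrices $B$, proves the claim.

Let $r+1\ge2$ bound the orders of the poles. Apply Theorem~\ref{th:main} to $A^{(N)}$ with
$J=\{1,\ldots,p\}$. For the factorizations take the blocks which define $\mathbf T^{(N)}$, each
with a factor $I$ appended. The resulting systems lie in $\mathcal I(\mathbf M)$ and have at
most $s+p(2r+2)$ poles. A diagonal sequence converges to $A$.
\end{proof}

\section{The Number of Apparent Poles}\label{sec:lower}
Let $r\ge1$ and $\sigma_3={\rm diag}(1,-1)$. Consider the system with the matrix
\begin{equation}\label{eq:bessel}
A(z)=\begin{pmatrix}0&z^{r-1}\\ z^{r-1}&-(r+\frac12)/z\end{pmatrix}.
\end{equation}
It has a simple pole at $0$ and a pole of Poincar\'e rank $r$ at $\infty$. The first component
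of a solution satisfies $\vartheta(\vartheta+\frac12)y=z^{2r}y$, where $\vartheta=z\,d/dz$. So
there is a fundamental matrix $\Psi$ with first row $(y_+,y_-)$, where
$$
y_\pm=z^{-1/4}I_{\pm\mu}(x),\qquad x=z^r/r,\qquad\mu=1/(4r),
$$
and $I_{\pm\mu}$ are the modified Bessel functions. Its monodromy is $\sigma_3$. By
Corollary~\ref{cor:gauge}, the system is a limit of members of $\mathcal I(\sigma_3,\sigma_3)$
with at most $2r+1$ apparent poles.

\begin{theorem}\label{th:lower}
Let $A_\nu\in\mathcal I(\sigma_3,\sigma_3)$ have a bounded number of poles and converge to
\eqref{eq:bessel} outside $\{0,\infty\}$. Then $A_\nu$ has at least $2r$ apparent poles for all
large $\nu$.
\end{theorem}
\begin{proof}
Let $N$ bound the number of poles. Take the fundamental matrix of $A_\nu$ which agrees with
$\Psi$ at $z=1$. Its monodromy along the unit circle is an involution $T_\nu\to\sigma_3$.
Multiplying the fundamental matrix on the right by $(I+T_\nu\sigma_3)/2$, we get
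$\Psi_\nu\to\Psi$ with monodromy group $\{I,\sigma_3\}$.

Let $g_\nu$ be the ratio of the first entry in the first row of $\Psi_\nu$ to the second. Then
$f_\nu=g_\nu^2$ is a nonconstant rational function, and $f_\nu\to f=(y_+/y_-)^2$ locally
uniformly in $\C\setminus\{0\}$, in the spherical metric. We note two facts.
\begin{enumerate}
\item At a pole of $A_\nu$ which is not apparent, $g_\nu$ changes sign under continuation.
Hence $f_\nu$ takes the value $0$ or $\infty$ there.
\item We have $dg_\nu=-(A_\nu)_{12}\det\Psi_\nu\,(\Psi_\nu)_{12}^{-2}\,dz$. So the critical
points of $f_\nu$ which are not poles of $A_\nu$, and at which $f_\nu\ne0,\infty$, are zeros of
the form $(A_\nu)_{12}dz$. Their total multiplicity is at most $N-2$.
\end{enumerate}

The function $f(z)/z$ depends only on $z^{2r}$, so $f(\omega z)=\omega f(z)$ for
$\omega=e^{\pi\ii/r}$. Let $V$ be a small disc about $1$ such that the $2r$ discs $\omega^kV$
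are disjoint and do not contain $0$. The identity
$I_{-\mu}-I_\mu=\frac2\pi\sin(\pi\mu)K_\mu$ and the standard asymptotics of $I_\mu$ and $K_\mu$
give
$$
f-1=-4\sin(\pi\mu)\,e^{-2x+o(1)},\qquad x\to\infty,\quad|\arg x|\le\pi/4 .
$$
Take $x_0>0$ large and let $Z$ be the closed rectangle $|\re x-x_0|\le2$,
$|{\rm Im}\,x|\le\pi(N+1)$, regarded as a subset of the $z$-plane. Then $f(Z)\subset V$. By
Rouch\'e's theorem, $f$ takes the value $1-4\sin(\pi\mu)e^{-2x_0}$ within distance $1$ of each
point $x=x_0+\pi\ii l$, $1\le l\le N$.

For large $\nu$ we have $f_\nu(Z)\subset V$, and by Hurwitz's theorem $f_\nu$ takes this value
at least $N$ times in $Z$. The component of $f_\nu^{-1}(V)$ containing $Z$ thus covers $V$ with
degree at least $N$. By the Riemann--Hurwitz formula it contains critical points of total
multiplicity at least $N-1$. By fact 2 it contains a pole of $A_\nu$, and by fact 1 this pole
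is apparent. The same argument applies to each disc $\omega^kV$ and gives $2r$ distinct
apparent poles.
\end{proof}

\appendix
\section{Appendix}
We begin with the row reduction used in Section~\ref{sec:generic}. It is a known fact,
obtainable from Sauvage's lemma and Bolibrukh's permutation lemma \cite{AB}. We give the short
proof by leading terms which is customary for the Popov form of a polynomial matrix.

\begin{proposition}\label{prop:row}
Let $F(\xi)$ be meromorphic at $\xi=\infty$, with $\det F\not\equiv0$. There are
$P\in\GL_n(\C[\xi])$ and an integer diagonal matrix $K$ such that $PF=(I+O(1/\xi))\xi^K$.
\end{proposition}
\begin{proof}
Let $\mathcal L$ be the free $\C[\xi]$-module spanned by the rows of $F$. Let $e_j$ be the
standard basis rows, and order the monomials $\xi^de_j$ lexicographically by $(d,j)$. The
degrees of nonzero elements $v\in\mathcal L$ are bounded below, since $vF^{-1}$ is a nonzero
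polynomial row. For large $d$ the polynomial part of $\xi^de_jF^{-1}$, multiplied by $F$, has
leading monomial $\xi^de_j$. Hence there are integers $k_j$ such that the leading monomials of
nonzero elements of $\mathcal L$ are exactly the $\xi^de_j$ with $d\ge k_j$. Call these
monomials \emph{high}. Only finitely many of them lie below any given monomial.

Choose $v_j\in\mathcal L$ with leading term $\xi^{k_j}e_j$. Subtracting elements of
$\mathcal L$, remove its other high monomials in decreasing order. The matrix with rows $v_j$
is then $(I+O(1/\xi))\xi^K$, where $K={\rm diag}(k_j)$. All high monomials of any element of
$\mathcal L$ can be removed by subtracting polynomial multiples of the $v_j$, and the remainder
must be zero. So the $v_j$ form a basis of $\mathcal L$.
\end{proof}

The rest of the Appendix concerns a matrix $A$ which is holomorphic in a punctured
neighbourhood of $0$ and has there a pole of order at most $r+1$, $r\ge1$.

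\medskip\noindent
{\it Problem}: Make $A$ generic by an arbitrarily small perturbation which preserves the
monodromy and the bound on the order of the pole.
\medskip

The monodromy map on such matrices need not be a submersion. We restrict it to block triangular
matrices, choosing the blocks by an argument of Harder--Narasimhan type \cite{HN}.

Let $\mathcal O=\C\{z\}$. By a \emph{module} we mean a free $\mathcal O$-module $V$ of finite
rank with a meromorphic connection, written as $d/dz-B$ in a basis. A \emph{submodule} is the
intersection of $V$ with a connection-invariant subspace of $V[z^{-1}]$. The quotient by a
submodule is again a module. Put
$$
\deg V=\re\operatorname{res}_0\tr B,\qquad\mu(V)=\deg V/\operatorname{rank}V .
$$
The degree is independent of the basis and additive in exact sequences. A morphism
$V_1\to V_2$ is a holomorphic matrix $X$ with $X'=B_2X-XB_1$. If $X$ is square and
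$\det X\not\equiv0$, Liouville's formula gives
\begin{equation}\label{eq:deg}
\deg V_2-\deg V_1=\operatorname{ord}_0\det X .
\end{equation}

\begin{proposition}\label{prop:HN}
A holomorphic invertible gauge transformation near $0$ makes $A$ block upper triangular, with
diagonal blocks $B_1,\ldots,B_h$ having the following property. For $i\le j$ the equation
\begin{equation}\label{eq:hom}
X'=B_jX-XB_i
\end{equation}
has no nonzero solution which is holomorphic at $0$ and vanishes there.
\end{proposition}
\begin{proof}
We first show that the degrees of the submodules of a module $V$ form a finite set. Passing to
exterior powers, it suffices to consider submodules of rank one. Such a submodule gives a
solution $z^\lambda e^{q(1/z)}v(z)$, where $q$ is a polynomial, $v$ is holomorphic,
$v(0)\ne0$, and $\re\lambda$ is the degree. If two such solutions have different
$\re\lambda$, the ratio of their norms tends to $0$ or $\infty$ as $z\to+0$. Solutions
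belonging to pairwise different degrees are therefore linearly independent, and finiteness
follows.

Let $V$ be the module defined by $A$. Choose a nonzero submodule of maximal slope $\mu$, do the
same in the quotient, and continue. This gives a filtration with successive quotients
$W_1,\ldots,W_h$. By maximality and additivity, $\mu(W_1)\ge\cdots\ge\mu(W_h)$, and no nonzero
submodule of $W_i$ has slope greater than $\mu(W_i)$. In an adapted basis $A$ is block upper
triangular.

Suppose that $X:W_i\to W_j$ is a nonzero morphism with $i\le j$ and $X(0)=0$. Let
$W'=W_i/\ker X$, and let $W''\subset W_j$ be the saturation of the image. These modules have
the same rank, and $X$ maps $W'$ into $zW_j\cap W''=zW''$. By \eqref{eq:deg},
$$
\mu(W_j)\ge\mu(W'')\ge\mu(W')+1\ge\mu(W_i)+1,
$$
which is a contradiction.
\end{proof}

\begin{theorem}\label{th:A}
Let $\Psi$ be a fundamental matrix of $A$, with monodromy $M$. There are $\rho>0$ and systems
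$A_t$ in $0<|z|<\rho$, with fundamental matrices $\Psi_t$, depending holomorphically on small
$t$, such that:
\begin{enumerate}
\item $A_0=A$ and $\Psi_0=\Psi$;
\item $z^{r+1}A_t$ is holomorphic in $|z|<\rho$, and $\Psi_t$ has monodromy $M$;
\item $A_t$ is generic for $t\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The statement is invariant under holomorphic gauge transformations. So we may assume that, for
$|z|<\rho$, the matrix $A$ has the form given by Proposition~\ref{prop:HN}. Let $\mathfrak p$
be the algebra of block upper triangular matrices and $\mathcal P$ its group of units. Fix
$z_0\in(0,\rho)$ and let $\gamma$ be the circle $|z|=z_0$, starting at $z_0$. Multiplying
$\Psi$ on the right by a constant, we may assume that $\Psi(z_0)=I$.

For a Laurent polynomial $b$ with values in $\mathfrak p$, let $\mathcal M(b)\in\mathcal P$ be
the monodromy of the fundamental matrix of $A+b$ which equals $I$ at $z_0$. Then
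\begin{equation}\label{eq:dM}
M^{-1}d\mathcal M_0(b)=\int_\gamma\Psi^{-1}b\,\Psi\,dz .
\end{equation}
We claim that \eqref{eq:dM} maps $z^{-1}\mathfrak p[z]$ onto $\mathfrak p$.

If not, there is a constant matrix $C$, with a nonzero block $C_{ji}$ for some $j\ge i$, such
that $\Xi=\Psi C\Psi^{-1}$ satisfies $\int_\gamma\tr(b\,\Xi)\,dz=0$ for all
$b\in z^{-1}\mathfrak p[z]$. This means that
\begin{equation}\label{eq:moments}
\int_\gamma z^k\,\Xi_{ji}(z)\,dz=0\qquad\text{for all }k\ge-1,\ j\ge i .
\end{equation}
Among the blocks $\Xi_{ji}\not\equiv0$ with $j\ge i$, choose one with $j-i$ maximal. Since
$\Xi'=[A,\Xi]$, this block satisfies \eqref{eq:hom}. Consider its Cauchy integral
$$
X(\zeta)=\frac1{2\pi\ii}\int_\gamma\frac{\Xi_{ji}(z)}{z-\zeta}\,dz .
$$
By \eqref{eq:moments} with $k\ge0$, it vanishes for $|\zeta|>z_0$. The density is analytic on
$\gamma\setminus\{z_0\}$. So, by the Sokhotski--Plemelj formula, the function $X$ in
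$|\zeta|<z_0$ is an analytic continuation of $\Xi_{ji}$. It is therefore a nonzero holomorphic
solution of \eqref{eq:hom}. By \eqref{eq:moments} with $k=-1$ we have $X(0)=0$. This
contradicts Proposition~\ref{prop:HN} and proves the claim.

Choose a finite-dimensional subspace of $z^{-1}\mathfrak p[z]$ on which \eqref{eq:dM} is an
isomorphism onto $\mathfrak p$, and a diagonal matrix $U$ with distinct entries. The implicit
function theorem gives a holomorphic family $b_t$ in this subspace, with $b_0=0$ and
$$
\mathcal M(tUz^{-r-1}+b_t)=M .
$$
Put $A_t=A+tUz^{-r-1}+b_t$ and normalize $\Psi_t(z_0)=I$. Since $r\ge1$, the coefficient of
$z^{-r-1}$ in $A_t$ is that of $A$ plus $tU$. The discriminant of its characteristic polynomial
is a nonzero polynomial in $t$, so it does not vanish for small $t\ne0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D.~V.~Anosov and A.~A.~Bolibruch, {\it The Riemann--Hilbert Problem}, Vieweg,
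Braunschweig, 1994.
\bibitem{A} V.~I.~Arnold (ed.), {\it Arnold's Problems}, Springer, Berlin, and PHASIS, Moscow,
2004.
\bibitem{Bi} Yu.~P.~Bibilo, Isomonodromic confluence of singular points, {\it Math. Notes}
{\bf87} (2010), 309--315.
\bibitem{B1} A.~A.~Bolibrukh, On isomonodromic confluences of Fuchsian singularities,
{\it Proc. Steklov Inst. Math.} {\bf221} (1998), 117--132.
\bibitem{B2} A.~A.~Bolibrukh, Regular singular points as isomonodromic confluences of Fuchsian
singular points, {\it Russian Math. Surveys} {\bf56} (2001), 745--746.
\bibitem{Gam} T.~W.~Gamelin, {\it Uniform Algebras}, Prentice-Hall, Englewood Cliffs, 1969.
\bibitem{Ga} R.~Garnier, Sur les singularit\'es irr\'eguli\`eres des \'equations
diff\'erentielles lin\'eaires, {\it J. Math. Pures Appl.} (8) {\bf2} (1919), 99--200.
\bibitem{Gl} A.~A.~Glutsyuk, Stokes operators via limit monodromy of generic perturbation,
{\it J. Dynam. Control Systems} {\bf5} (1999), 101--135.
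\bibitem{HN} G.~Harder and M.~S.~Narasimhan, On the cohomology groups of moduli spaces of
vector bundles on curves, {\it Math. Ann.} {\bf212} (1975), 215--248.
\bibitem{HLR} J.~Hurtubise, C.~Lambert and C.~Rousseau, Complete system of analytic invariants
for unfolded differential linear systems with an irregular singularity of Poincar\'e rank $k$,
{\it Mosc. Math. J.} {\bf14} (2014), 309--338.
\bibitem{K} A.~V.~Kitaev, An isomonodromy cluster of two regular singularities,
arXiv:math/0606562 (2006).
\bibitem{Kl} M.~Klime\v s, Wild monodromy of the fifth Painlev\'e equation and its action on
wild character variety: an approach of confluence, {\it Ann. Inst. Fourier} {\bf74} (2024),
121--192.
\bibitem{M} T.~Miwa, On Hirota's difference equations, {\it Proc. Japan Acad. Ser. A} {\bf58}
(1982), 9--12.
\bibitem{N} R.~Nevanlinna, \"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten,
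{\it Acta Math.} {\bf58} (1932), 295--373.
\bibitem{R} J.-P.~Ramis, Confluence et r\'esurgence, {\it J. Fac. Sci. Univ. Tokyo Sect. IA}
{\bf36} (1989), 703--716.
\bibitem{W} W.~Wasow, {\it Asymptotic Expansions for Ordinary Differential Equations},
Interscience, New York, 1965.
\end{thebibliography}
\end{document}
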